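\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks=true,allcolors=black]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{theorem-non}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{context}[thm]{Context}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{notation}[thm]{Notation}
\newtheorem{construction}[thm]{Construction}

\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\ii}{\mathfrak{i}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\tH}{\widehat{H}}
\newcommand{\qcoh}[1]{\mathbf{QCoh}(#1)}
\newcommand{\perf}[1]{\mathbf{Perf}(#1)}
\newcommand{\sing}[1]{\mathbf{Sing}(#1)}
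\newcommand{\singo}[1]{\mathbf{Sing}^{\circ}(#1)}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Kos}{Kos}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\pd}{pd}

\title{On the structure of dg categories of relative singularities\\ over Noetherian schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
M.~Pippi showed that every object in the dg category of relative singularities of $n$ functions on an affine scheme is a retract of a dg module over the Koszul algebra concentrated in $n+1$ degrees. We find the optimal form of this theorem for a section of a rank $n$ vector bundle on an arbitrary Noetherian scheme $X$. If the zero locus has dimension $d$, then $n+\max(d,1)$ degrees suffice, and this bound is sharp for all $n$ and $d$. If $X$ is Cohen--Macaulay or has the resolution property, then $n-g+1$ degrees suffice, where $g$ is the grade of the section. For regular $X$ this is the exact number whenever the category is nonzero.
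\end{abstract}

\tableofcontents

\section*{Introduction}

Let $B$ be a Noetherian commutative ring and let $\underline f\in B^n$. A dg module over the Koszul algebra $K(B,\underline f)$ is a complex of $B$-modules with $n$ anticommuting, square-zero null-homotopies, one for each $f_i$. The dg category of relative singularities $\sing{B,\underline f}$ is obtained from the dg modules that are perfect over $B$ by killing those that are perfect over $K(B,\underline f)$ and splitting idempotents. For $n=1$, a dg module made of finitely generated projective modules in two consecutive degrees is a matrix factorization in the sense of D.~Eisenbud \cite{eis}. The relation between matrix factorizations and singularity categories goes back to R.-O.~Buchweitz \cite{buch} and D.~Orlov \cite{orl04}, and was developed in \cite{bw,ep,brtv}.

For arbitrary $n$, M.~Pippi proved the following structure theorem for affine Landau--Ginzburg models \cite[Theorem 2.7]{pippi}: every object of $\sing{B,\underline f}$ is a retract of a dg module concentrated in $n+1$ degrees. His representatives have projective terms. A remark of B.~Keller in the same paper points to the fundamental domains of O.~Iyama and D.~Yang \cite{iy}. For proper Gorenstein dg algebras over a field, such domains are studied by H.~Jin \cite{jin}.

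More generally, a dg category $\sing{X,s}$ is attached to any section $s$ of a vector bundle of rank $n$ on a Noetherian scheme $X$. This includes the non-affine Landau--Ginzburg models of \cite[\S1]{pippi}. Pippi's argument shortens a dg module by mapping projective modules onto it. Orlov's proof that the objects of a singularity category are shifts of sheaves \cite[\S1]{orl04} uses vector bundles in the same way. On a general scheme there are not enough vector bundles. One substitute is the approximation theorem of J.~Lipman and A.~Neeman \cite{ln}, whose statement does not bound the Tor-amplitude of the perfect complexes it provides. Another is the theorem of S.~Mathur and S.~Schr\"oer \cite{ms}, which gives enough sheaves that are locally free in codimension $\leq 2$ on reduced separated excellent schemes.

We prove a structure theorem for every Noetherian scheme. Write $K$ for the Koszul algebra of $s$ and $Z$ for its classical zero locus.

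\begin{theorem-non}[\ref{structure}, \ref{degrees}]
Let $X$ be a Noetherian scheme and assume that $Z$ has finite dimension $d$. Every object of $\sing{X,s}$ is a retract of an object represented by a $K$-dg module with coherent terms, concentrated in $n+\max(d,1)$ degrees and having Tor-amplitude over $\Oc_X$ in the same degrees.
\end{theorem-non}

Theorem \ref{structure} is more precise. It bounds the Tor-amplitude at each point, needs no finiteness of $d$, and also applies to morphisms. Retracts are needed only for the objects created by idempotent completion.

One might hope that $n+1$ degrees always suffice. This is false, and the bound above is the correct one.

\begin{theorem-non}[\ref{sharp general}]
For every field $k$, every $n\geq1$ and every $d\geq 0$ there is a Landau--Ginzburg model $(X,\underline f)$ over $k$, with $n$ functions and zero locus of dimension $d$, such that some object of $\sing{X,\underline f}$ is not a retract of any dg module concentrated in fewer than $n+\max(d,1)$ consecutive degrees.
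\end{theorem-non}

On the other hand, for large classes of schemes one can do better than $n+1$. Let $g=\min_{z\in Z}\depth\Oc_{X,z}$ be the grade of $s$. It satisfies $0\leq g\leq n$, and it is the codimension of $Z$ if $X$ is Cohen--Macaulay.

\begin{theorem-non}[\ref{degrees}, \ref{sharp each}]
Assume that $X$ is Cohen--Macaulay or has the resolution property. Then every object of $\sing{X,s}$ is a retract of an object represented by a $K$-dg module with coherent terms concentrated in $n-g+1$ degrees. If $X$ is regular and $\sing{X,s}\neq0$, no smaller number of degrees suffices.
\end{theorem-non}

For affine $X$, this upper bound follows from Pippi's theorem and the Auslander--Buchsbaum formula. Its main content is the case of Cohen--Macaulay schemes, which need not be separated or have enough vector bundles. We also show that, for dg modules with locally free terms, the number $n+1$ cannot be lowered for any pair with $\sing{X,s}\neq 0$.

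The upper bounds come from a refinement of the Lipman--Neeman theorem (Theorem \ref{approximation}), in which the projective dimension of the approximating perfect complex at a point $z$ is at most $\dim\Oc_{Z,z}$. We lower the projective dimension one point at a time, using Koszul complexes on systems of parameters. The obstruction to extending such a modification to the whole scheme lies in $K_0$, and we cancel it by making the opposite modification on a free module. The lower bounds come from Tate cohomology over an exterior algebra.

The examples that need more than $n+1$ degrees are not separated. For separated schemes not covered by Corollary \ref{degrees}(2), we prove the general bound but do not decide whether $n+1$ degrees suffice.

\section{Preliminaries}

This section fixes notation and collects the facts on perfect complexes that we use. Gradings are cohomological. Functors between derived categories are derived, and fibers and pullbacks are homotopy fibers and homotopy pullbacks.

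\subsection*{Dg categories of singularities}

\begin{context}
Let $X$ be a Noetherian scheme, not necessarily separated. Let $\Ec$ be a vector bundle of rank $n\geq1$ and let $s\in\Gamma(X,\Ec)$. The Koszul algebra $K$ has terms $K^{-j}=\bigwedge^j\Ec^\vee$, and its differential is contraction with $s$. It is the structure sheaf of the derived zero locus $\ii:X_0\to X$. We assume that the classical zero locus $Z$ is not empty, and we put
\[
e(z)=\dim\Oc_{Z,z}\quad(z\in Z),\qquad g=\min_{z\in Z}\depth\Oc_{X,z}.
\]
A Landau--Ginzburg model $(X,\underline f)$ corresponds to $\Ec=\Oc_X^n$.
\end{context}

Let $\qcoh{X_0}$ be the dg derived category of sheaves of $K$-dg modules with quasi-coherent cohomology. The forgetful functor $\ii_*$ has the left adjoint $\ii^*=K\otimes_{\Oc_X}-$. The category $\qcoh{X_0}$ is compactly generated by $\ii^*\perf X$. Its compact objects are the \emph{perfect} ones, namely those that lie locally in the thick subcategory generated by $K$.

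An object is \emph{coherent} if its cohomology is bounded and coherent. It is \emph{supported on} a subset $S$ if its stalks outside $S$ are acyclic. We write $D^{\leq j}$ for the objects with cohomology in degrees $\leq j$. Tor-amplitude always refers to the underlying complex of $\Oc_X$-modules.

\begin{defn}
Let $\Cc(X,s)\subseteq\qcoh{X_0}$ be the full subcategory of objects $M$ such that $\ii_*M$ is a perfect complex on $X$. Put
\[
\singo{X,s}=\Cc(X,s)/\perf{X_0}.
\]
The \emph{dg category of relative singularities} $\sing{X,s}$ is the idempotent completion of $\singo{X,s}$. We say that $N\in\Cc(X,s)$ \emph{represents} an object of $\sing{X,s}$ if the two are isomorphic in the homotopy category.
\end{defn}

For Landau--Ginzburg models this is the category of \cite[\S1]{pippi}; see also \cite[Proposition 2.25]{brtv}.

\begin{rmk}\label{retracts}
By \cite[Theorem 2.1]{th}, an object $M$ of $\sing{X,s}$ is represented by an object of $\Cc(X,s)$ if and only if its class in $K_0$ comes from $\Cc(X,s)$. In particular $M\oplus M[1]$ is always represented. Thus a statement about all objects of $\singo{X,s}$ holds up to retracts in $\sing{X,s}$. Retracts cannot be avoided in general, because the quotient need not be idempotent complete \cite{orl11}.
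\end{rmk}

\subsection*{Reminders on perfect complexes}

We use the following results. In the first two, $T$ is a closed subset of $X$.
\begin{itemize}
\item[(P1)] Let $C$ be a coherent complex on $X$ supported on $T$, and let $m\in\mathbb Z$. There are a perfect complex $R$ supported on $T$ and a morphism $R\to C$ that is an isomorphism on $H^j$ for $j>m$. See \cite[Tag 08ES]{stacks}, and \cite[Theorem 4.1]{ln} for $T=X$.
\item[(P2)] Every nonzero object of $\qcoh X$ supported on $T$ receives a nonzero morphism from a perfect complex supported on $T$ \cite[Theorem 6.8]{ro}.
\item[(P3)] Let $\mathcal T$ be a compactly generated triangulated category, and let $\mathcal L$ be a localizing subcategory generated by compact objects of $\mathcal T$. The functor $\mathcal T\to\mathcal T/\mathcal L$ preserves compact objects. A compact object of $\mathcal T/\mathcal L$ whose class in $K_0((\mathcal T/\mathcal L)^c)$ comes from $K_0(\mathcal T^c)$ is isomorphic to the image of a compact object. If $G\in\mathcal T^c$, every morphism $G\to C$ in $\mathcal T/\mathcal L$ is given by a roof $G\leftarrow G'\to C$ with $G'\in\mathcal T^c$. This is Neeman's form \cite{ne92b}, \cite[Theorem 2.1]{ne96} of the localization theorem of Thomason and Trobaugh \cite{tt}.
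\end{itemize}

For a subset $S\subseteq X$ stable under specialization, let $\mathcal Q_S$ be the quotient of $\qcoh{X_0}$ by the objects supported on $S$.

\begin{lmm}\label{lifting}
The objects supported on $S$ form a localizing subcategory generated by perfect objects. Suppose that $C\in\qcoh{X_0}$ becomes compact in $\mathcal Q_S$, and that its class in $K_0(\mathcal Q_S^c)$ is the class of a perfect object. Then there is a morphism $G\to C$ with $G$ perfect and with cone supported on $S$.
\end{lmm}

\begin{proof}
Let $F\neq0$ be supported on $S$. There is a point $x$ with $\ii_*F\otimes k(x)\neq0$ \cite[Lemma 2.12]{ne92a}, and necessarily $x\in S$. Let $T$ be the closure of $x$. The complexes $R\Gamma_T(\ii_*F)$ and $\ii_*F$ have the same derived fiber at $x$, so $R\Gamma_T(\ii_*F)\neq 0$. By (P2) and adjunction there is a nonzero morphism $\ii^*R\to F$ with $R$ perfect and supported on $T$. This proves the first assertion. The second follows from (P3).
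\end{proof}

Recall that $X$ has the \emph{resolution property} if every coherent sheaf is a quotient of a vector bundle.

\begin{lmm}\label{enough}
Let $F\in\qcoh{X_0}$ be bounded and supported on $S$, and let $H^j(F)\to\mathcal J$ be a surjection onto a coherent sheaf. There are a perfect object $R\in D^{\leq j}$ supported on $S$ and a morphism $R\to F$ such that $H^j(R)\to\mathcal J$ is surjective.

If $S=X$ and $X$ has the resolution property, one can take $R=K\otimes\mathcal V[-j]$ with $\mathcal V$ a vector bundle. If moreover $X$ is affine, one can take $\mathcal V$ free.
\end{lmm}

\begin{proof}
The injective hull of a quasi-coherent sheaf supported on $S$ is quasi-coherent and supported on $S$ \cite[II.7]{rd}. Hence $\ii_*F$ is quasi-isomorphic to a complex of quasi-coherent sheaves supported on $S$. Its sheaf of cycles of degree $j$ has a coherent subsheaf $\mathcal F$ that maps onto $\mathcal J$. This gives a morphism $\mathcal F[-j]\to\ii_*F$.

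By (P1) there is a perfect complex $R_0\in D^{\leq j}$ supported on the support of $\mathcal F$, with a morphism $R_0\to\mathcal F[-j]$ that is surjective on $H^j$. Take $R=\ii^*R_0$. For the last assertions take instead $R_0=\mathcal V[-j]$, where $\mathcal V\to\mathcal F$ is surjective.
\end{proof}

\subsection*{Duality and depth}

The wedge product gives an isomorphism of dg modules $K\cong\mathcal Hom_{\Oc_X}(K,\det\Ec^\vee[n])$. Therefore
\[
\DD N:=R\mathcal Hom_K(N,K)\simeq R\mathcal Hom_{\Oc_X}(N,\det\Ec^\vee[n]).
\]
It follows that $\DD$ is an involutive duality of $\Cc(X,s)$. It preserves $\perf{X_0}$.

\begin{notation}
For $N\in\Cc(X,s)$ and $z\in Z$, put
\[
w_z(N)=\sup\{j: H^j(\DD N)_z\neq0\}.
\]
This depends only on $N_z$, and we use the same notation for $K_z$-dg modules that are perfect over $\Oc_{X,z}$.
\end{notation}

We have $w_z(K)=0$ and $w_z(N[1])=w_z(N)+1$. A triangle $N'\to N\to N''$ gives $w_z(N)\leq\max(w_z(N'),w_z(N''))$. The sets $\{z:w_z(N)\geq j\}$ are closed, and empty for $j\gg0$.

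Let $B=\Oc_{X,z}$, with maximal ideal $\m$, and suppose that $N_z\neq0$. Then
\begin{equation}\label{AB}
n+w_z(N)=\pd_B N_z=\depth B-\depth N_z .
\end{equation}
Here $-\pd_BN_z$ is the lowest degree occurring in a minimal free resolution of $N_z$, and $\depth N_z=\inf\{j:\Ext^j_B(B/\m,N_z)\neq0\}$. The first equality follows from the formula for $\DD$. The second is the Auslander--Buchsbaum formula for complexes (see \cite{iye}). If $H^j(N_z)$ is the lowest nonzero cohomology module, then $\depth N_z\geq j$, with equality if $\m$ is associated to that module.

\subsection*{Strict models}

The following lemma turns bounds on cohomology into bounds on the terms of a dg module. The arguments are standard; we include them because $X$ need not be separated.

\begin{lmm}\label{strict}
Let $N\in\qcoh{X_0}$ be coherent and let $\ell\geq 0$.
\begin{enumerate}
\item If $N$ has cohomology in degrees $[-\ell,0]$, it is isomorphic to a $K$-dg module with coherent terms concentrated in these degrees.
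\item If $X$ has the resolution property and $N$ has Tor-amplitude in $[-\ell,0]$, the terms can be chosen locally free.
\end{enumerate}
\end{lmm}

\begin{proof}
(1) Let $H^j(N)$ be the lowest nonzero cohomology sheaf. Embed it in a quasi-coherent injective $\Oc_X$-module $I$, and extend the embedding to a chain map $N\to I[-j]$. The adjoint $K$-linear map $N\to\mathcal Hom_{\Oc_X}(K,I)[-j]$ is injective on $H^j$, and its target lies in degrees $[j,j+n]$. Its mapping fiber therefore has cohomology in degrees $>j$. Iterating, we get a tower of mapping fibers that stabilizes in each degree. The limit is acyclic and maps onto $N$, with a kernel whose terms are quasi-coherent. So we may assume that $N$ has quasi-coherent terms. Since $K$ lies in degrees $\leq0$, the canonical truncations of $N$ are dg modules, and we may also assume that $N$ is concentrated in $[-\ell,0]$.

Choose a dg submodule $N'\subseteq N$ with coherent terms such that $H^*(N')\to H^*(N)$ is surjective. For $j=0,-1,\dots,-\ell$ in turn, add to $N'$ the $K$-submodule generated by a coherent subsheaf of $N^{j-1}$ whose image under the differential $\partial$ is $N'^j\cap\partial N^{j-1}$. This makes $H^j(N')\to H^j(N)$ injective and does not change $N'$ in degrees $\geq j$. In the end $N'\to N$ is a quasi-isomorphism.

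(2) Start from the model in (1). For $j=0,1,\dots$ in turn, map a vector bundle $\mathcal V_j$ onto the cycles of degree $-j$ and pass to the cone of the induced map from $K\otimes\mathcal V_j[j]$. The union $C$ of these cones is acyclic. Thus $N$ is isomorphic to $P=(C/N)[-1]$, whose terms are vector bundles in degrees $\leq0$. By the hypothesis on the Tor-amplitude, $P\simeq\tau^{\geq-\ell}P$ and the coherent sheaf $P^{-\ell}/\partial P^{-\ell-1}$ is flat.
\end{proof}

\section{The structure of \texorpdfstring{$\sing{X,s}$}{Sing(X,s)}}

In this section we approximate coherent objects by perfect objects for which $w_z$ is small, and we deduce the structure theorem.

\begin{defn}
A morphism $C\to M$ in $\qcoh{X_0}$ is a \emph{cover} if its cone lies in $D^{\leq-1}$, or equivalently if its fiber lies in $D^{\leq0}$. It is a \emph{perfect cover} if moreover $C$ is perfect.

An open subset $U\subseteq X$ is \emph{good} if either $U$ is affine and $U\to X$ is an affine morphism, or $U=X$ and $X$ has the resolution property.
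\end{defn}

Covers are stable under composition. The empty set is always good, and so is every affine open subset of a separated scheme.

The first lemma corrects the perfect objects given by Lemma \ref{lifting} so that they become covers.

\begin{lmm}\label{correction}
Let $S\subseteq X$ be stable under specialization. Let $C\to M$ be a cover, with $C$ bounded and $M$ coherent. Suppose that there is a morphism $G\to C$ with $G$ perfect and with cone supported on $S$. Then there is such a morphism for which the composite $G\to M$ is a cover.
\end{lmm}

\begin{proof}
Put $F=\cone(G\to C)$ and $\Delta=\cone(G\to M)$. There is a triangle
\[
F\to\Delta\to\cone(C\to M).
\]
Suppose that the highest nonzero cohomology sheaf of $\Delta$ has degree $j\geq0$. Then $H^j(F)\to H^j(\Delta)$ is a surjection onto a coherent sheaf. Let $R\to F$ be the morphism given by Lemma \ref{enough}, and put $G'=C\times_FR$.

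The triangle $G\to G'\to R$ shows that $G'$ is perfect. The cone of $G'\to C$ is $\cone(R\to F)$, which is supported on $S$. The cone of $G'\to M$ is $\cone(R\to\Delta)$, which lies in $D^{\leq j-1}$. After at most $j+1$ such steps we obtain a cover.
\end{proof}

\begin{lmm}\label{initial}
Let $U$ be good. Every coherent object $M$ has a perfect cover $G\to M$ with $w_z(G)\leq0$ for all $z\in Z\cap U$.
\end{lmm}

\begin{proof}
Lemma \ref{correction}, applied with $S=X$, $C=M$ and $G=0$, gives a perfect cover $G\to M$. If $X$ has the resolution property, its proof and Lemma \ref{enough} produce $G$ as an iterated extension of objects $K\otimes\mathcal V[-j]$ with $j\geq0$. Then $w_z(G)\leq0$ everywhere. If $X$ is affine, the bundles $\mathcal V$ can be taken free, and the class of $G$ is a multiple of $[K]$.

Now let $U$ be affine, with affine inclusion $u:U\to X$. By the affine case, $G|_U$ has a perfect cover $E$ such that $w_z(E)\leq0$ on $Z\cap U$ and $[E]$ is a multiple of $[K|_U]$. Let $L=\cone(E\to G|_U)$ and $C=\fib(G\to u_*L)$. Since $u$ is affine, $u_*L$ is bounded and lies in $D^{\leq-1}$. Thus $C\to G$ is a cover, and $C|_U\simeq E$. For $S=X\setminus U$, restriction identifies $\mathcal Q_S$ with $\qcoh{X_0\times_XU}$. Lemmas \ref{lifting} and \ref{correction} now give a perfect cover $G'\to G$ with $G'|_U\simeq E$.
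\end{proof}

\begin{notation}\label{local notation}
Fix $z\in Z$. Let $(B,\m)$ be the local ring $\Oc_{X,z}$, let $\iota:\Spec B\to X$ be the canonical morphism, and put $e=e(z)$. After trivializing $\Ec_z$ we have $K_z=\Kos(\underline f)$ with $f_1,\dots,f_n\in\m$. A \emph{parameter object} at $z$ is a $K_z$-dg module
\[
Q=K_z\otimes_B\Kos(x_1,\dots,x_e),
\]
where the $x_i\in\m$ lift a system of parameters of $B/(\underline f)$.
\end{notation}

A parameter object is perfect over $K_z$, lies in $D^{\leq0}$, and has cohomology of finite length. The canonical map $K_z\to Q$ is surjective on $H^0$. Moreover $\DD Q\simeq Q[-e]$, so that $w_z(Q)=e$.

The morphisms $\Spec(B/\m^t)\to X$ are affine, and hence $H^j(\iota_*Q)=\iota_*H^j(Q)$. In particular $\iota_*Q$ is bounded, lies in $D^{\leq0}$, is supported on $\overline{\{z\}}$, and has stalk $Q$ at $z$.

Killing cohomology by maps from Koszul complexes is a familiar device for complexes with cohomology of finite length; see for instance \cite{fh}. In the next lemma that hypothesis is replaced by a bound on the dimension of the supports.

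\begin{lmm}\label{local}
Let $G\in\perf{X_0}$ and $w=w_z(G)$. Assume that $w\geq e$, and that $w_y(G)\leq e(y)$ for every generization $y\neq z$ of $z$ in $Z$. Then there are a parameter object $Q$ and a morphism
\[
\varphi:G_z\to Q^{r}[w-e]
\]
such that $w_z(\fib\varphi)<w$.
\end{lmm}

\begin{proof}
Let $P=\DD G_z$ and $V=\Spec B\setminus\{\m\}$. If a prime $y\in V$ lies in the support of $H^j(P)$, then
\[
j\leq w_y(G)\leq e(y)\leq e-\dim B/y .
\]
So the support of $H^j(P)$ in $V$ is empty or has dimension at most $e-j-1$. By Grothendieck's vanishing theorem, $H^q(V,H^j(P))=0$ whenever $q+j\geq e$. Hence $H^w(V,P)=0$, and $H^w_\m(P)\to H^w(P)$ is surjective.

Let $x_1,\dots,x_e$ lift a system of parameters of $B/(\underline f)$, and let $Q_t$ be the parameter object defined by $x_1^t,\dots,x_e^t$. The cohomology of $P$ is killed by $\underline f$, so
\[
H^w_\m(P)=H^w_{(\underline x)}(P)=\varinjlim_tH^w\Hom_B(\Kos(x_1^t,\dots,x_e^t),P)=\varinjlim_t\Hom_{D(K_z)}(Q_t[-w],P).
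\]
Since $H^w(P)$ is finitely generated, for some $Q=Q_t$ there is a morphism $Q^r[-w]\to P$ that is surjective on $H^w$. Its source and target lie in $D^{\leq w}$, so its cone lies in $D^{\leq w-1}$. Let $\varphi$ be the dual morphism.
\end{proof}

The next proposition extends this local modification to $X$. It is the main step.

\begin{prop}\label{modification}
Let $G$, $z$ and $w$ be as in Lemma \ref{local}. Assume that one of the following holds:
\begin{enumerate}
\item[(a)] $w>e$;
\item[(b)] $w=e\geq1$ and $z$ is a closed point.
\end{enumerate}
Then there is a perfect cover $G'\to G$ such that $w_z(G')<w$ and such that $G'\simeq G\oplus K^r$ on $X\setminus\overline{\{z\}}$ for some $r$.
\end{prop}

\begin{proof}
Put $j=w-e$. Let $\varphi$ be as in Lemma \ref{local}, put $L=\iota_*Q^r[j]$, and let $\widetilde\varphi:G\to L$ be adjoint to $\varphi$. Let $c:K^r\to\iota_*Q^r$ be adjoint to the canonical map.

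(a) Here $j\geq1$. Put $S=\overline{\{z\}}\setminus\{z\}$. We first show that $L$ is compact in $\mathcal Q_S$. By (P1) there is a perfect complex $R$ on $X$ with support exactly $\overline{\{z\}}$. The cone of $K\otimes R\to\iota_*(K_z\otimes_BR_z)$ is supported on $S$, so $\iota_*(K_z\otimes_BR_z)$ is compact in $\mathcal Q_S$. By the theorem of Hopkins and Neeman \cite[\S1]{ne92a}, the thick subcategory generated by $R_z$ contains every perfect complex of $B$-modules supported on $\{\m\}$. In particular it contains $\Kos(\underline x,\underline f)$, where $\underline x$ is the sequence defining $Q$. Each $f_i$ acts as zero on $Q$ in $D(K_z)$, so $Q$ is a direct summand of $Q\otimes_B\Kos(\underline f)=K_z\otimes_B\Kos(\underline x,\underline f)$. Thus $\iota_*Q$ and $L$ are compact in $\mathcal Q_S$.

Define $\psi:K^r\to L[-1]$ to be $c$ if $j=1$ and zero if $j\geq2$. Put
\[
C_1=\fib\widetilde\varphi,\qquad C_2=\tau^{\leq0}\fib\psi,\qquad C=C_1\oplus C_2 .
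\]
Map $C$ to $G$ by the canonical morphism on $C_1$ and by zero on $C_2$. The fiber is $L[-1]\oplus C_2\in D^{\leq0}$, so $C\to G$ is a cover. The object $C$ is bounded, and it is isomorphic to $G\oplus K^r$ outside $\overline{\{z\}}$.

The only cohomology of $\fib\psi$ in positive degree is the cokernel of $H^0(\psi)$. This cokernel is zero if $j\geq2$, and is supported on $S$ if $j=1$. Hence $C_2\simeq\fib\psi$ in $\mathcal Q_S$. It follows that $C$ is compact in $\mathcal Q_S$, with class
\[
[C]=\bigl([G]-[L]\bigr)+\bigl(r[K]+[L]\bigr)=[G\oplus K^r].
\]
By Lemmas \ref{lifting} and \ref{correction} there is a morphism $G'\to C$, with cone supported on $S$, such that $G'\to G$ is a perfect cover.

It remains to examine $G'_z\simeq C_z$. We have $(C_1)_z=\fib\varphi$, so $w_z((C_1)_z)<w$. The triangle $Q^r[j-2]\to(C_2)_z\to K_z^r$ gives
\[
w_z((C_2)_z)\leq\max(w-2,0)<w .
\]

(b) Here $j=0$. On a sufficiently small affine neighborhood of the closed point $z$, the sequences $\underline x$ and $\underline f$ are defined and have $z$ as their only common zero. On that neighborhood $\iota_*Q\simeq K\otimes\Kos(\underline x)$, and away from $z$ the object $\iota_*Q$ vanishes. Thus $L$ is perfect. Put
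\[
G'=\fib\bigl((\widetilde\varphi,c):G\oplus K^r\to L\bigr).
\]
The fiber of $G'\to G$ is $\fib c$. It lies in $D^{\leq0}$ because $H^0(c)$ is surjective. Finally, the triangle $\fib\varphi\to G'_z\to K^r_z$ gives $w_z(G')\leq\max(w-1,0)<w$.
\end{proof}

\begin{notation}
For a good open subset $U$ and $z\in Z$, put
\[
p_U(z)=\begin{cases}
0&\text{if }z\in U,\\
e(z)&\text{if }z\notin U\text{ and $z$ is not closed},\\
\max(e(z)-1,0)&\text{if }z\notin U\text{ and $z$ is closed}.
\end{cases}
\]
\end{notation}

\begin{thm}\label{approximation}
Let $U$ be good. Every coherent object $M$ has a perfect cover $G\to M$ such that $w_z(G)\leq p_U(z)$ for all $z\in Z$.
\end{thm}

\begin{proof}
We consider perfect covers $G\to M$ with $w_z(G)\leq0$ on $Z\cap U$. They exist by Lemma \ref{initial}. Call $z\in Z$ \emph{bad} for $G$ if $w_z(G)>e(z)$, and let $T(G)$ be the closure of the set of bad points. It does not meet $U$.

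The generic points of $T(G)$ are bad. Indeed, put $W_j=\{z:w_z(G)\geq j\}$. A point $z$ is bad if and only if $z\in W_j$ and $e(z)<j$ for some $j\geq1$. In that case the generic point of any component of $W_j$ through $z$ is bad too. Only finitely many $W_j$ with $j\geq 1$ are nonempty, so $T(G)$ is the closure of finitely many bad points.

Since $X$ is Noetherian, we can choose $G$ with $T(G)$ minimal. Suppose that $T(G)$ has a generic point $z$. No proper generization of $z$ is bad, so Proposition \ref{modification}(a) applies. It lowers $w_z(G)$, and at the points $y\notin\overline{\{z\}}$ it replaces $w_y(G)$ by $\max(w_y(G),0)$. It therefore creates no bad point outside $\overline{\{z\}}$ and preserves the condition on $U$. After finitely many applications we obtain a cover $G'$ for which $z$ is not bad and $T(G')\subseteq T(G)$. If $z$ belonged to $T(G')$, it would be a generic point of $T(G')$, hence bad. So the inclusion is strict, a contradiction. Thus $w_z(G)\leq e(z)$ for all $z$.

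Now suppose that $w_z(G)=e(z)=j\geq1$. A proper generization $y\in Z$ of $z$ satisfies $w_y(G)\leq e(y)<j$, so $z$ is a generic point of $W_j$. There are therefore finitely many such points, and none lies in $U$. Apply Proposition \ref{modification}(b) successively at those that are closed.
\end{proof}

We can now prove the structure theorem. As in the construction of maximal Cohen--Macaulay approximations \cite{ab,buch}, we approximate twice, once after dualizing.

\begin{thm}\label{structure}
Let $X$ be a Noetherian scheme, let $s$ be a section of a vector bundle of rank $n$, and let $U\subseteq X$ be good, possibly empty. Let $\mathcal W_U\subseteq\Cc(X,s)$ consist of the objects $N$ such that $N_z$ has Tor-amplitude in $[-n-p_U(z),0]$ for every $z\in Z$.
\begin{enumerate}
\item Every object of $\singo{X,s}$ is represented by an object of $\mathcal W_U$. Every object of $\sing{X,s}$ is a retract of such an object.
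\item If $N,N'\in\mathcal W_U$, every morphism $N\to N'$ in the homotopy category of $\sing{X,s}$ is given by a roof $N\leftarrow N''\to N'$, where $N''\in\mathcal W_U$ and the cone of $N''\to N$ is perfect.
\end{enumerate}
\end{thm}

\begin{proof}
By \eqref{AB}, an object $N\in\Cc(X,s)$ lies in $\mathcal W_U$ if and only if $N\in D^{\leq0}$ and $w_z(N)\leq p_U(z)$ for all $z\in Z$.

Let $M\to N_0$ be a morphism in $\Cc(X,s)$ with $N_0\in D^{\leq0}$. Choose a perfect cover of $\DD M$, let $P\in D^{\leq-1}$ be its cone, and put $M_1=\DD P$. Then $w_z(M_1)\leq-1$ for all $z$, and there is a morphism $M_1\to M$ with perfect cone.

Let $\Delta=\cone(M_1\to N_0)$, and let $G\to\Delta$ be a perfect cover as in Theorem \ref{approximation}. Put $N''=N_0\times_\Delta G$. The morphism $M_1\to N_0$ factors through $N''$, and there is a triangle
\[
M_1\to N''\to G .
\]
Hence $N''\in\Cc(X,s)$ and $w_z(N'')\leq p_U(z)$. The morphism $N''\to N_0$ has the same fiber as $G\to\Delta$, so $N''\in D^{\leq0}$. Thus $N''\in\mathcal W_U$, and both morphisms in $M\leftarrow M_1\to N''$ have perfect cones.

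Taking $N_0=0$ proves (1), in view of Remark \ref{retracts}. For (2), write the given morphism as a roof $N\leftarrow M\to N'$ in $\Cc(X,s)$ and take $N_0=N\oplus N'$.
\end{proof}

\begin{cor}\label{degrees}
Every object of $\singo{X,s}$ is represented by a $K$-dg module as described below, and every object of $\sing{X,s}$ is a retract of an object so represented.
\begin{enumerate}
\item If $d=\dim Z$ is finite, the terms are coherent, and both the terms and the Tor-amplitude lie in the $n+\max(d,1)$ degrees $[1-n-\max(d,1),0]$.
\item If $\Oc_{X,z}$ is Cohen--Macaulay for all $z\in Z$ outside some good open subset, the terms are coherent and lie in the $n-g+1$ degrees $[g-n,0]$. This applies whenever $X$ is Cohen--Macaulay, or has the resolution property, or is separated and Cohen--Macaulay outside an affine open subset.
\item If $X$ has the resolution property, the terms are vector bundles and lie in the $n+1$ degrees $[-n,0]$.
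\end{enumerate}
\end{cor}

\begin{proof}
(1) Take $U=\emptyset$. A point $z$ that is not closed satisfies $e(z)\leq d-1$. So $p_U\leq\max(d,1)-1$ everywhere, and Lemma \ref{strict}(1) applies.

(2) Let $U$ be the given open subset and let $N\in\mathcal W_U$ be nonzero. Let $z$ be an associated point of the lowest nonzero cohomology sheaf $H^j(N)$. By \eqref{AB},
\[
j=\depth\Oc_{X,z}-n-w_z(N)\geq\depth\Oc_{X,z}-p_U(z)-n .
\]
If $z\in U$, the right side is at least $g-n$. If $z\notin U$, the ring $\Oc_{X,z}$ is Cohen--Macaulay, so $\depth\Oc_{X,z}-e(z)$ is the height of the ideal of $Z$ in it. This height equals $\dim\Oc_{X,y}=\depth\Oc_{X,y}$ for some generization $y\in Z$ of $z$, and is therefore at least $g$. As $p_U(z)\leq e(z)$, again $j\geq g-n$. Apply Lemma \ref{strict}(1).

(3) Take $U=X$ and apply Lemma \ref{strict}(2).
\end{proof}

\begin{rmk}
For an affine Landau--Ginzburg model, part (3) recovers \cite[Theorem 2.7]{pippi}.
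\end{rmk}

\section{Optimality of the bounds}

\subsection*{Tate cohomology}

We need an invariant that is defined on $\sing{X,s}$, passes to retracts, and detects the number of degrees. We use Tate cohomology in the sense of \cite{buch}.

Let $k$ be a field and let $\Lambda$ be the exterior algebra over $k$ on $n$ generators of degree $-1$, with zero differential. For $\Lambda$-dg modules $A$ and $F$, put
\[
t(A,F)=\cone\bigl(\RHom_\Lambda(A,\Lambda)\otimes^L_\Lambda F\to\RHom_\Lambda(A,F)\bigr),\qquad \tH^j(F)=H^j(t(k,F)).
\]
Note that $\RHom_\Lambda(k,\Lambda)\simeq k[n]$. For an object $F$ of any triangulated category we write
\[
F^\sharp=F\oplus F[1]\oplus\dots\oplus F[n].
\]
Part (3) of the next lemma is an analogue of M.~P.~Murthy's rigidity theorem for complete intersections \cite{mu}.

\begin{lmm}\label{tate}
Let $F$ be a $\Lambda$-dg module with bounded cohomology.
\begin{enumerate}
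\item If $F$ lies in the thick subcategory generated by the modules $\Lambda\otimes_kW$, with $W$ a vector space, then $\tH^j(F)=0$ for all $j$.
\item If $F$ has cohomology in degrees $[m-n+1,m]$, then $\tH^{m-n}(F)=0$.
\item Suppose that $\tH^j(F^\sharp)=0$ for some $j$. Then $k\otimes^L_\Lambda F$ is bounded. If moreover $F$ has cohomology in $n$ consecutive degrees, then $F\simeq0$.
\end{enumerate}
\end{lmm}

\begin{proof}
(1) This is clear for $F=\Lambda$. The module $k$ has a semi-free resolution with finitely many generators in each degree, so $t(k,-)$ commutes with direct sums of copies of $\Lambda$.

(2) The complex $\RHom_\Lambda(k,F)$ has cohomology in degrees $>m-n$, and $k[n]\otimes^L_\Lambda F$ has cohomology in degrees $\leq m-n$. The claim follows from the long exact sequence.

(3) The functor $h=H^0t(-,F)$ is cohomological and kills the shifts of $\Lambda$. By hypothesis it kills $k[c],\dots,k[c+n]$ for some $c$. It therefore kills $(\tau^{\geq1-n}\Lambda)[c]$ and $(\tau^{\leq-1}\Lambda)[c]$. The triangles
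\[
k[n]\to\Lambda\to\tau^{\geq1-n}\Lambda,\qquad\tau^{\leq-1}\Lambda\to\Lambda\to k
\]
show that it kills $k[c+n+1]$ and $k[c-1]$. By induction it kills all shifts of $k$, so that
\[
k[n]\otimes^L_\Lambda F\simeq\RHom_\Lambda(k,F).
\]
The left side is bounded above and the right side is bounded below. If $F$ has cohomology in $n$ consecutive degrees, the two sides lie in disjoint ranges of degrees, as in (2), and so both vanish. Since $k\otimes^L_\Lambda-$ preserves the highest nonzero cohomology group, $F\simeq0$.
\end{proof}

\subsection*{Lower bounds for a given section}

\begin{thm}\label{sharp each}
Assume that $\sing{X,s}\neq0$.
\begin{enumerate}
\item If $M\in\Cc(X,s)$ is not perfect, then $M^\sharp$ is not a retract, in $\sing{X,s}$, of an object of $\Cc(X,s)$ with Tor-amplitude in $n$ consecutive degrees. In particular, dg modules with locally free terms in $n$ consecutive degrees never suffice.
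\item If $X$ is regular, some object of $\sing{X,s}$ is not a retract of any object of $\Cc(X,s)$ with cohomology in $n-g$ consecutive degrees.
\end{enumerate}
\end{thm}

\begin{proof}
For $z\in Z$, put $k=k(z)$ and $\Phi_z(N)=N_z\otimes^L_{\Oc_{X,z}}k$. This is a dg module over $\Phi_z(K)=\Lambda$. By Lemma \ref{tate}(1), the functors $\tH^j\Phi_z$ kill perfect objects. They therefore descend to the homotopy category of $\singo{X,s}$ and extend to its idempotent completion. By Lemma \ref{tate}(2), we obtain the following implication:
\begin{itemize}
\item[$(*)$] if $M^\sharp$ is a retract of $N$, and $\Phi_z(N)$ has cohomology in $n$ consecutive degrees, then $\tH^j(\Phi_z(M)^\sharp)=0$ for some $j$.
\end{itemize}

(1) Suppose that $M^\sharp$ is such a retract. By $(*)$ and Lemma \ref{tate}(3), the complex $k\otimes^L_\Lambda\Phi_z(M)=k\otimes^L_{K_z}M_z$ is bounded for every $z\in Z$. The minimal semi-free resolution of $M_z$ over $K_z$ is then finitely generated. Since $M$ is coherent, this resolution extends to a neighborhood of $z$. So $M$ is perfect, a contradiction.

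(2) If $g=n$, the assertion only says that there is a nonzero object. Suppose that $g<n$, and choose $z\in Z$ with $\dim\Oc_{X,z}=g$. Let $M$ be the structure sheaf of the reduced subscheme $\overline{\{z\}}$, regarded as a $K$-dg module. It lies in $\Cc(X,s)$ because $X$ is regular. The object $\Phi_z(M)$ is nonzero and has cohomology in $[-g,0]$. By Lemma \ref{tate}(3), $\tH^j(\Phi_z(M)^\sharp)\neq0$ for all $j$.

If $N$ has cohomology in $n-g$ consecutive degrees, then $\Phi_z(N)$ has cohomology in $n$ consecutive degrees, because $\Oc_{X,z}$ has global dimension $g$. By $(*)$, $M^\sharp$ is not a retract of $N$.
\end{proof}

\subsection*{Lower bounds in a given dimension}

Our examples are built from affine space with a doubled origin. In dimension at least two this is the standard example of a scheme without enough vector bundles (see \cite[\S8]{tt}).

\begin{construction}\label{doubled}
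Let $k$ be a field and let $d\geq1$. Let $Y$ be obtained by gluing two copies of $\mathbb A^d_k$ along the complement of the origin, and let $o_1,o_2$ be the two origins. Let $Y'$ be the relative spectrum of the trivial square-zero extension $\Oc_Y\oplus k(o_1)$. Thus $Y'$ has an embedded point at $o_1$, and there are morphisms $Y\to Y'\to Y$ whose composite is the identity. On both schemes we take the zero section of $\Oc^n$. Then $K=\Oc\otimes_k\Lambda$, and the zero locus has dimension $d$.

Let $I$ be the ideal sheaf of $o_1$ in $Y$, with $\Lambda$ acting through $\Lambda\to k$. Since $Y$ is smooth, $I\in\Cc(Y,0)$. Let $I'\in\Cc(Y',0)$ be its derived pullback.
\end{construction}

\begin{thm}\label{sharp general}
Let $n,d\geq1$.
\begin{enumerate}
\item In $\sing{Y,0}$, the object $I^\sharp$ is not a retract of an object of $\Cc(Y,0)$ with Tor-amplitude in $n+d-1$ consecutive degrees.
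\item In $\sing{Y',0}$, the object $I'^\sharp$ is not a retract of an object of $\Cc(Y',0)$ with cohomology in $n+d-1$ consecutive degrees.
\end{enumerate}
The number $n+\max(d,1)$ in Corollary \ref{degrees}(1) is optimal for all $n\geq1$ and $d\geq0$.
\end{thm}

\begin{proof}
Let $(B,\m)$ be the local ring of $\mathbb A^d_k$ at the origin, and let $V$ be its punctured spectrum. For $N\in\Cc(Y,0)$, the stalks $N_1$ and $N_2$ at the two origins are $B\otimes_k\Lambda$-dg modules with the same restriction to $V$. Restriction and the boundary map of local cohomology give a natural morphism
\[
\theta_N:N_2\to R\Gamma(V,N|_V)\to R\Gamma_\m(N_1)[1]\simeq N_1\otimes^L_BH^d_\m(B)[1-d].
\]
We regard it as a morphism in the derived category of $\Lambda$. If $N$ is perfect over $K$, Lemma \ref{tate}(1) applies to its source and target. Hence $\tH^j(\theta)$ is a natural transformation between functors on the homotopy category of $\sing{Y,0}$. If it vanishes on an object, it vanishes on all retracts of that object.

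Suppose that $N\in D^{\leq m}$ and that $N_1$ has Tor-amplitude in $[m-n-d+2,m]$. Then the target of $\theta_N$ has cohomology in degrees $\geq m-n+1$. So $\theta_N$ factors through $\tau^{\geq m-n+1}N_2$, which has cohomology in $[m-n+1,m]$. By Lemma \ref{tate}(2),
\begin{equation}\label{vanishing}
\tH^{m-n}(\theta_N)=0 .
\end{equation}

For $I$ we have $I_1=\m$ and $I_2=B$. The exact sequence
\[
\m\to H^0(V,\Oc_V)\to H^1_\m(\m)
\]
shows that $H^0(\theta_I)$ sends $1\in B$ to a nonzero element. Now $\theta_I$ is obtained from a morphism of complexes of vector spaces by restriction along $\Lambda\to k$. The identity of $k$ therefore factors through $\theta_I$. By Lemma \ref{tate}(3), $\tH^j(k^\sharp)\neq0$ for all $j$. It follows that $\tH^j(\theta_{I^\sharp})\neq0$ for all $j$. Comparison with \eqref{vanishing} proves (1).

For (2), suppose that $I'^\sharp$ is a retract of an object $N'$ with cohomology in $[m-n-d+2,m]$. The ring $\Oc_{Y',o_1}$ has depth zero. By \eqref{AB}, the stalk $N'_{o_1}$ has Tor-amplitude in the same interval. The derived restriction $N$ of $N'$ to $Y$ thus satisfies the hypotheses that gave \eqref{vanishing}. Derived restriction induces a functor $\sing{Y',0}\to\sing{Y,0}$, which sends $I'$ to $I$. So $I^\sharp$ is a retract of $N$, and we reach the same contradiction.

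This proves optimality for $d\geq1$. For $d=0$, apply Theorem \ref{sharp each}(1) to $X=\Spec k$, $s=0$ and $M=k$.
\end{proof}

\begin{rmk}
For $d\geq2$, the object $I^\sharp$ is not a retract of any bounded $K$-dg module $N$ of vector bundles on $Y$, whatever its length. Indeed, for such an $N$ we have $N_1=\Gamma(V,N|_V)=N_2$ term by term, and so $\theta_N=0$. Thus coherent terms cannot be replaced by locally free ones in parts (1) and (2) of Corollary \ref{degrees}, even for smooth $X$ and even at the cost of more degrees.
\end{rmk}

\end{document}
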